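\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture A}

\title{Consecutive integers with distinct smooth parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h(k)$ be the greatest length of a run of consecutive positive integers whose $k$-smooth parts are pairwise distinct. Trivially $h(k)\geq k$. Erd\H{o}s and Gordon showed that $h(k)\leq (2+o(1))k$, and Erd\H{o}s conjectured that the trivial bound is asymptotically correct.

We disprove the conjecture and sharpen the upper bound. There is an absolute constant $c>0$ such that
\[
(1+c)k\leq h(k)\leq \Big(\frac{2}{\log 5}+o(1)\Big)k
\]
for large $k$. The lower bound rearranges residue classes along solutions of a linear system in primes. The upper bound rests on a rigidity theorem for runs in which almost all the smooth parts have size about $k$.
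\end{abstract}

\maketitle

\section{Introduction}

Many problems about consecutive integers $n+1,\ldots,n+L$ are approached by separating the small prime factors from the large ones. Given an integer $k$, the \emph{$k$-smooth part} of $n+i$ is
\begin{align}\label{eq:ai}
a_i=\prod_{p\leq k}p^{v_p(n+i)}.
\end{align}
Diophantine hypotheses tend to forbid coincidences among the $a_i$, while an elementary argument of Erd\H{o}s \cite{Erd55} shows that the $a_i$ cannot all be large. A conflict of this kind underlies the Erd\H{o}s--Selfridge theorem \cite{ES75} on perfect powers. It also appears in the work of Pratt \cite{Pra24} on rational points and of Xu \cite{Xu26} on arithmetic progressions. Erd\H{o}s, Lacampagne, and Selfridge \cite{ELS88} studied the extreme case in which $L=k$ and every $a_i\leq k$.

How long can the $a_i$ avoid a coincidence? Let $h(k)$ be the largest $L$ for which $a_1,\ldots,a_L$ are distinct for some $n\geq 0$. If $p'<p''$ are the first two primes exceeding $k$, then the run $2,3,\ldots,p''-1$ shows that $h(k)\geq p''-2=(1+o(1))k$. Erd\H{o}s and Gordon proved that $h(k)\leq(2+o(1))k$, and Erd\H{o}s expected the trivial example to be essentially the best one (see \cite{Erd76}).\footnote{This history is quoted from memory and has not been checked against the original. No proof depends on it, and the bound $(2+o(1))k$ is proved in Lemma \ref{lem:size}.}

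\begin{conjecture}[Erd\H{o}s]
We have $h(k)=(1+o(1))k$ as $k\to\infty$.
\end{conjecture}

Our first theorem shows that Conjecture A is false.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that $h(k)\geq(1+c)k$ for every sufficiently large $k$.
\end{theorem}

Our second theorem lowers the Erd\H{o}s--Gordon constant from $2$ to $1.2426\ldots$.

\begin{theorem}\label{thm:upper}
As $k\to\infty$ we have
\[
h(k)\leq\Big(\frac{2}{\log 5}+o(1)\Big)k.
\]
\end{theorem}

We have not computed a value of $c$, and we do not know whether $h(k)/k$ converges.

The difficulty in Theorem \ref{thm:upper} is that $n$ is unrestricted, so its residues modulo the primes up to $k$ are arbitrary. We show that if almost all the $a_i$ have size about $k$, then almost all of the large primes see $n$ as one rational number of small height (Proposition \ref{prop:rigid}).

The closest earlier argument is that of Xu \cite[Sections 3--4]{Xu26}. He attaches points in the plane to common divisors of the $a_i$ and finds a rational line through many of them. His congruence restrictions on these points come from level lowering, and so require the terms to be nearly perfect powers. We obtain ours from the sizes of the $a_i$ alone. The passage from congruence restrictions to algebraic structure goes back to Gallagher's larger sieve \cite{Gal71} and the inverse sieve theorems of Helfgott and Venkatesh \cite{HV09} and Walsh \cite{Wal12}. We believe that an alignment of residue classes with a single rational also features in recent work on Jacobsthal's function \cite{OAI26}.

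Section \ref{sec:notation} fixes notation, and section \ref{sec:outline} describes the ideas. In section \ref{sec:key} we state three key propositions and deduce both theorems from them. Two of the propositions are proved in section \ref{sec:two}. The remaining one, on rigidity, is proved in section \ref{sec:rigid}.

\section{Notation}\label{sec:notation}

The letters $p$ and $q$ denote primes, and $v_p$ is the $p$-adic valuation. We put $s_z(m)=\prod_{p\leq z}p^{v_p(m)}$, so that $a_i=s_k(n+i)$. We write $a_i'$ for the odd part of $a_i$, and
\[
X_i=\log(a_i/L).
\]
The functions $\pi$ and $\theta$ are the usual prime counting functions. The \emph{weight} of a set of primes is the sum of their reciprocals.

Asymptotic notation refers to $k\to\infty$, possibly along a sequence, with $n$ and $L$ depending on $k$. We say the $X_i$ are \emph{tight} if for each $\varepsilon>0$ there is a $B$ such that, for all large $k$, at most $\varepsilon L$ indices have $|X_i|>B$. Throughout,
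\[
K_0=\exp((\log k)^{0.97}),\qquad K=K_0^3.
\]

Besides the prime number theorem and Mertens' estimates, we use three standard sieve results.
\begin{itemize}
\item The fundamental lemma \cite[Theorem 2.5]{HR74}. If $\log x/\log z\to\infty$, then every interval of length $x$ contains $(1+o(1))x\prod_{p\leq z}(1-1/p)$ integers free of primes $\leq z$.
\item The Brun--Titchmarsh inequality \cite{MV73}. An interval of length $x>d$ contains at most $2x/(\varphi(d)\log(x/d))$ primes in any reduced class modulo $d$.
\item The large sieve \cite{MV73}. If $\Sigma$ lies in a set of $N$ consecutive integers and $Z(q,w)=\#\{m\in\Sigma: q\mid w+m\}$, then
\begin{align}\label{eq:LS}
\sum_{q\leq Q}q\sum_{w \bmod q}\Big(Z(q,w)-\frac{|\Sigma|}{q}\Big)^2\leq(N+Q^2)|\Sigma|.
\end{align}
\end{itemize}

\section{Outline of the proofs}\label{sec:outline}

For Theorem \ref{thm:lower}, suppose first that $n$ is divisible by a high power of every prime up to $k$. Then $a_i=i$, except that $a_i=1$ at the primes $i\in(k,L]$. We can repair such a position by changing the residue of $n$ modulo a large prime $p\leq k$, so that $p\mid a_i$. This damages the positions $p,2p,\ldots$, which need repair in their turn.

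To make a net gain we need residue classes that repair several positions at once. We exhibit a configuration of $44$ primes which repairs four more positions than it damages. The theorem of Green, Tao, and Ziegler supplies $\gg L/\log L$ disjoint copies of it.

For Theorem \ref{thm:upper}, distinctness and Erd\H{o}s's argument show that the $X_i$ are tight. Let $g$ be smaller than $k$ by a power of $\log k$. The multiples of $g$ in our run are $g(w_g+m)$, where $n+r_g=gw_g$ and $m$ ranges over a short interval. Tightness forces the primes of moderate size to avoid those $w_g+m$ which already have a large factor made of tiny primes. By the large sieve, the tiny primes therefore nearly determine $w_g$ modulo the moderate ones.

There are few possible patterns for the tiny primes, so many triples of points $(g,r_g)$ are collinear modulo many primes. Such triples are collinear over $\mathbb{Q}$. The intercepts of the resulting lines produce a rational $b/d$, and $a_i$ behaves like $|di-b|$. In the main case $d=1$ the smooth parts are thus largest at one end of the run. Applying Erd\H{o}s's argument to alternate terms in the four fifths of the run nearest that end gives the constant $2/\log 5$.

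\section{Initial steps, and the key propositions}\label{sec:key}

We begin with Erd\H{o}s's deletion argument \cite{Erd55} (see also \cite[Lemma 6.1]{Pra24}).

\begin{lemma}[Deletion]\label{lem:delete}
Let $J\subseteq[1,L]$ be an arithmetic progression with $\ell$ terms and difference $D\in\{1,2\}$. There is a set $S\subseteq J$ with $|S|\geq\ell-\pi(k)$ such that, for all $p\leq k$ and $e\geq 1$, at most $\gcd(D,p)\ell/p^e$ indices $i\in S$ satisfy $p^e\mid a_i$. In particular, $\prod_{i\in S}a_i$ divides $s_k(\ell!)$ if $D=1$, and $\prod_{i\in S}a_i'$ divides the odd part of $\ell!$ if $D=2$.
\end{lemma}

\begin{proof}
For each $p\leq k$, delete an index at which $v_p(a_i)$ is largest on $J$. At most $\lceil \gcd(D,p)\ell/p^e\rceil$ indices of $J$ satisfy $p^e\mid a_i$, and if there are any then one has been deleted. The last assertions follow from $v_p(\ell!)=\sum_e\lfloor\ell/p^e\rfloor$.
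\end{proof}

The next lemma includes the bound of Erd\H{o}s and Gordon.

\begin{lemma}[Size of distinct smooth parts]\label{lem:size}
Suppose $L\geq k$ and $a_1,\ldots,a_L$ are distinct. Then $L\leq(2+o(1))k$, and the $X_i$ are tight. Moreover,
\begin{align}\label{eq:tail}
\#\{i: X_i<x\}\leq e^xL\qquad(x\in\mathbb{R}),
\end{align}
and there is a set $S\subseteq[1,L]$ with $|S|\geq L-\pi(k)$ and
\begin{align}\label{eq:mean}
\sum_{i\in S}X_i\leq 2k-2L+o(k).
\end{align}
\end{lemma}

\begin{proof}
Take $S$ from Lemma \ref{lem:delete} with $J=[1,L]$. By distinctness,
\[
L!\,L^{-\pi(k)}\leq(L-\pi(k))!\leq\prod_{i\in S}a_i\leq L!\,e^{\theta(k)-\theta(L)}.
\]
Hence $\theta(L)\leq\theta(k)+\pi(k)\log L$, which gives $L\leq(2+o(1))k$. The last inequality in the display and Stirling's formula give \eqref{eq:mean}. The bound \eqref{eq:tail} is immediate from distinctness. It shows that the negative parts of the $X_i$ sum to at most $L$. Thus $\sum_{i\in S}|X_i|\ll L$, and tightness follows.
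\end{proof}

We now describe the configuration used for Theorem \ref{thm:lower}. Take twelve variables $R_s,A_s,C_s$, indexed by $s\in\mathbb{Z}/4\mathbb{Z}$, and put
\begin{align*}
P_s&=3R_s-2A_s, & Q_{1,s}&=C_{s+1}+2R_s,\\
B_s&=4A_s-3R_s, & Q_{2,s}&=R_{s+1}+2A_s,\\
U_s&=2C_s-P_s, & Q_{3,s}&=2P_{s+1}+B_s,\\
V_s&=2B_s-A_s, & Q_{4,s}&=2R_{s+1}+C_s.
\end{align*}
Together with the variables themselves, this makes $44$ linear forms. A \emph{configuration} is a choice of the variables for which all $44$ forms are distinct primes, and for which $R_s/L$, $A_s/L$, $C_s/L$ lie within $10^{-4}$ of $0.310$, $0.339$, $0.378$, respectively.

After division by $L$, the forms $P_s,B_s,U_s,V_s$ are then within $0.0017$ of $0.252$, $0.426$, $0.504$, $0.513$. The four forms $Q_{j,s}$ are within $0.0017$ of $0.998$, $0.988$, $0.930$, $0.998$. Therefore
\begin{align}\label{eq:ranges}
P_s,R_s\in\Big(\frac L4,\frac L3\Big),\quad A_s,B_s,C_s\in\Big(\frac L3,\frac L2\Big),\quad U_s,V_s,Q_{j,s}\in\Big(\frac L2,L\Big).
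\end{align}

\begin{proposition}[Many disjoint configurations]\label{prop:config}
There is an absolute constant $c_1>0$ such that, for large $L$, there are at least $c_1L/\log L$ configurations no two of which share a prime.
\end{proposition}

The second proposition is the heart of Theorem \ref{thm:upper}. It does not assume that the $a_i$ are distinct.

\begin{proposition}[Rigidity]\label{prop:rigid}
Suppose $k\leq L\leq 3k$ and the $X_i$ are tight. Then for large $k$ there are coprime integers $b,d$, with $1\leq d<K$ and $dL+|b|\leq Kk$, such that
\[
\sum_{\substack{K<p\leq k\\ p\nmid dn+b}}\frac1p=o(1).
\]
\end{proposition}

The third proposition turns this into a description of the sizes of the $a_i$.

\begin{proposition}[Limiting distribution]\label{prop:limit}
In the setting of Proposition \ref{prop:rigid}, we may pass to a subsequence on which $d$ is constant, $b/(dL)$ tends to a real number $\beta$, and the following holds. There are a symmetric random variable $W$ and an integrable random variable $T$, with $\mathbb{E}T=\sum_{p\mid d}(\log p)/(p-1)$, such that:
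\begin{itemize}
\item[(a)] For $i$ uniform in $[1,L]$, the variable $X_i$ converges in law to $\log(d|t-\beta|)+W+T$, where $t$ is uniform in $[0,1]$.
\item[(b)] Suppose $d=1$, and fix an interval $I\subseteq[0,1]$ of positive length. For $i$ uniform subject to $i/L\in I$ and $2\nmid i-b$, the variable $\log(a_i'/L)$ converges in law to $\log|t-\beta|+W$, where $t$ is uniform in $I$.
\end{itemize}
In both cases $t$ is independent of $(W,T)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lower} assuming Proposition \ref{prop:config}]
Let $c_2=\min(c_1,1/10)$ and $L=\lceil(1+c_2)k\rceil$. Take $G\geq c_1L/\log L$ disjoint configurations. For large $k$ we have $U_s,V_s<k$ and
\begin{align}\label{eq:gain}
\pi(L)-\pi(k)\leq 4G.
\end{align}

Call a prime \emph{moved} if it lies in $(L/2,k]$ or is one of the $P_s,R_s,A_s,B_s,C_s$ of a chosen configuration. Call $i\in[1,L]$ \emph{damaged} if it is divisible by a moved prime or by a prime exceeding $k$. By \eqref{eq:ranges}, the damaged positions are the primes in $(L/2,L]$ and the numbers
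\begin{align}\label{eq:damaged}
P_s,\ 2P_s,\ 3P_s,\quad R_s,\ 2R_s,\ 3R_s,\quad A_s,\ 2A_s,\quad B_s,\ 2B_s,\quad C_s,\ 2C_s.
\end{align}

We assign damaged positions to moved primes as follows.
\[
\begin{array}{c|l}
\text{prime}&\text{positions assigned to it}\\ \hline
P_s& B_s,\ 2A_s,\ 3R_s\\
R_s& C_{s+1},\ Q_{1,s}\\
A_s& R_{s+1},\ Q_{2,s}\\
B_s& 2P_{s+1},\ Q_{3,s}\\
C_s& 2R_{s+1},\ Q_{4,s}\\
U_s& P_s,\ 2C_s\\
V_s& A_s,\ 2B_s
\end{array}
\]
The positions in each row are congruent modulo the prime of that row. For the first row this is because $B_s+P_s=2A_s$ and $2A_s+P_s=3R_s$. For the others it is the definition of the forms.

Every position in \eqref{eq:damaged} other than $3P_s$ occurs in the table, as do the $16G$ primes $Q_{j,s}$. Hence $\pi(L)-\pi(L/2)-12G$ damaged positions remain. The number of moved primes not yet used is $\pi(k)-\pi(L/2)-8G$. By \eqref{eq:gain} we can give each remaining position a prime of its own.

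For each moved $p$, let $i_p$ be a position assigned to $p$, chosen to be odd if possible. If nothing is assigned to $p$, put $i_p=1$. By the Chinese remainder theorem, choose $n>0$ such that $n\equiv-i_p\pmod{p^2}$ for every moved $p$, and $p^L\mid n$ for every other prime $p\leq k$. Then $v_p(a_i)=v_p(i)$ for all unmoved $p\leq k$ and all $i\leq L$.

Suppose $a_i=a_j$ with $i\neq j$. Then $i$ and $j$ have the same valuation at every unmoved prime up to $k$, so one of them, say $i$, is damaged. Thus $i$ is $m$ times a prime exceeding $L/4$, with $m\in\{1,2,3\}$. Let $p$ be the prime to which $i$ is assigned. Since $p\mid a_i=a_j$, we have $p\mid i-j$. Note that $4p>L$, and that $i,j,m$ have the same valuations at $2$ and at $3$.

If $m=2$ then $4p\mid i-j$, and if $m=3$ then $6p\mid i-j$. Both are impossible. If $m=1$, then $i$ and $j$ are the only odd integers of $[1,L]$ in their class modulo $p$. As $i_p$ is odd, it is one of them. Since $p^2>L$, exactly one of $a_i,a_j$ is divisible by $p^2$, a contradiction. Hence $h(k)\geq L$.
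\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper} assuming Propositions \ref{prop:rigid} and \ref{prop:limit}]
Take runs of length $L=h(k)$ with distinct smooth parts, along a sequence on which $L/k$ tends to its upper limit $\lambda$. By Lemma \ref{lem:size} we have $1\leq\lambda\leq2$, and both propositions apply.

We use Fatou's lemma in the following form. If $\xi_k\to\xi$ in law and the negative parts of the $\xi_k$ are uniformly integrable, then $\mathbb{E}\xi\leq\liminf\mathbb{E}\xi_k$.

Let $\xi$ be the limit in Proposition \ref{prop:limit}(a). Deleting $\pi(k)$ indices does not affect convergence in law, so \eqref{eq:tail} and \eqref{eq:mean} give $\mathbb{E}\xi\leq2/\lambda-2$. Also \eqref{eq:tail} gives $\mathbb{P}(\xi<x)\leq e^x$, whence $\mathbb{E}\xi\geq-1$. It follows that $W$ is integrable, and then $\mathbb{E}W=0$ by symmetry. Writing $F(\beta)=\int_0^1\log|t-\beta|\,dt$, we have shown
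\begin{align}\label{eq:main}
-1\leq F(\beta)+\log d+\sum_{p\mid d}\frac{\log p}{p-1}\leq\frac2\lambda-2.
\end{align}
For $0<\beta<1$ we have
\[
F(\beta)=-1+\beta\log\beta+(1-\beta)\log(1-\beta)\in[-1-\log2,-1),
\]
and for all other $\beta$ we have $F(\beta)\geq-1$.

If $d\geq2$, then $\log d+\sum_{p\mid d}(\log p)/(p-1)\geq2\log2$. In this case \eqref{eq:main} gives $\lambda\leq2/(1+\log2)<2/\log5$.

Now suppose $d=1$. The first inequality in \eqref{eq:main} shows that $\beta\notin(0,1)$. Take $I=[1/5,1]$ if $\beta\leq0$, and $I=[0,4/5]$ if $\beta\geq1$. The limit in Proposition \ref{prop:limit}(b) has mean at least
\[
\frac54\int_{1/5}^1\log t\,dt=-1+\frac{\log5}{4}.
\]
The indices in question form a progression of difference $2$ with $\ell=2L/5+O(1)$ terms. Let $S$ be the subset given by Lemma \ref{lem:delete}. The odd part of $\ell!$ has logarithm $\ell\log(\ell/2)-\ell+o(k)$, so
\[
\frac{1}{|S|}\sum_{i\in S}\log\frac{a_i'}{L}\leq-\log5-1+\frac{5}{2\lambda}+o(1).
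\]
We have $\log(a_i'/L)=X_i-v_2(a_i)\log2$. Its negative part is uniformly integrable on $S$, by \eqref{eq:tail} and the case $p=2$ of Lemma \ref{lem:delete}. Fatou's lemma now gives $\frac54\log5\leq\frac{5}{2\lambda}$, that is, $\lambda\leq2/\log5$.
\end{proof}

\section{Proofs of Propositions \ref{prop:config} and \ref{prop:limit}}\label{sec:two}

We need the following case of the theorem of Green, Tao, and Ziegler \cite{GT10,GT12,GTZ12}. Let $\psi_1,\ldots,\psi_m:\mathbb{Z}^D\to\mathbb{Z}$ be fixed nonzero linear forms, no two of them proportional. Let $\mathcal{K}$ be a fixed convex body on which they are all positive. Then the number of $x\in L\mathcal{K}\cap\mathbb{Z}^D$ at which every form is prime is
\begin{align}\label{eq:GTZ}
(\mathfrak{S}\operatorname{vol}\mathcal{K}+o(1))\frac{L^D}{(\log L)^m}.
\end{align}
The constant $\mathfrak{S}$ is finite. It is positive provided no prime divides $\prod_j\psi_j(x)$ for every $x\in\mathbb{Z}^D$.

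\begin{proof}[Proof of Proposition \ref{prop:config}]
Call our forms $\psi_1,\ldots,\psi_{44}$. Two of them involve the same set of variables only if both are among $3R_s-2A_s$, $4A_s-3R_s$, $7A_s-6R_s$ for one $s$. (Here we use $s+1\neq s-1$ in $\mathbb{Z}/4\mathbb{Z}$.) Hence no two are proportional. At $R_s=A_s=C_s=(-1)^s$ every form equals $\pm1$, so $\mathfrak{S}>0$. Two forms take equal values at only $O(L^{11})$ points of our box. By \eqref{eq:GTZ}, the number $N$ of configurations therefore satisfies $N\gg L^{12}/(\log L)^{44}$.

Let $E$ count the ordered pairs $(x,x')$ of configurations which share a prime, including those with $x=x'$. Fix $j$ and $j'$, and consider the lattice of rank $23$ on which $\psi_j(x)=\psi_{j'}(x')$. Any linear relation valid on this lattice is a multiple of its defining equation. Hence the $87$ forms $\psi_l(x)$ and $\psi_{l'}(x')$, with $l'\neq j'$, are nonzero and pairwise nonproportional on it. Applying \eqref{eq:GTZ} and summing over $j,j'$ gives $E\ll L^{23}/(\log L)^{87}$.

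By Tur\'an's theorem, there are at least $N^2/E\gg L/\log L$ configurations no two of which share a prime.
\end{proof}

For Proposition \ref{prop:limit} we compare the primes up to $K$ with a model of the type introduced by Kubilius \cite{Kub64}. Let $b,d$ be as in Proposition \ref{prop:rigid}, and ignore the possible index with $di=b$. For $p\leq K$ put
\[
Y_p(i)=\big(v_p(n+i)-v_p(di-b)\big)\log p.
\]
Let $Y_p^*=Y_p(x_p)$, where the $x_p\in\mathbb{Z}_p$ are independent and Haar distributed.

\begin{lemma}\label{lem:model}
Let $J\subseteq[1,L]$ be a progression of difference $D\in\{1,2\}$ with $|J|\gg k$, and let $i$ be uniform in $J$. The vectors $(Y_p(i))$ and $(Y_p^*)$, indexed by the primes $p\leq K$ with $p\nmid D$, are at total variation distance $o(1)$.
\end{lemma}

\begin{proof}
Let $p^{e_p}$ be the least power of $p$ exceeding $K^2$. Replacing $v_p$ by $\min(v_p,e_p)$ changes either vector with probability $O(1/K)$, so we make this replacement. Now $Y_p$ has period $p^{e_p}\leq K^3$, and it vanishes outside two classes modulo $p$.

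Let $f$ be a function of the vector $Y$ with $|f|\leq1$. For a set of primes $\mathcal{U}$, let $Y^{\mathcal{U}}$ be $Y$ with the coordinates outside $\mathcal{U}$ set to zero. Define
\[
f_{\mathcal{T}}(Y)=\sum_{\mathcal{U}\subseteq\mathcal{T}}(-1)^{|\mathcal{T}\setminus\mathcal{U}|}f(Y^{\mathcal{U}}).
\]
Then $f=\sum_{\mathcal{T}}f_{\mathcal{T}}$ and $|f_{\mathcal{T}}|\leq2^{|\mathcal{T}|}$. Also $f_{\mathcal{T}}(Y)=0$ unless $\mathcal{T}$ lies in the support of $Y$. If this support has size $N$, and $\nu=\lceil(\log k)^{0.01}\rceil$, then
\[
\Big|f(Y)-\sum_{|\mathcal{T}|<\nu}f_{\mathcal{T}}(Y)\Big|\leq3^\nu\binom N\nu.
\]
Indeed, the left side vanishes if $N<\nu$. Otherwise we use $\binom Nj\leq\binom N\nu\binom\nu j$.

Both $\sum_{|\mathcal{T}|<\nu}f_{\mathcal{T}}$ and $3^\nu\binom N\nu$ are sums of at most $K^\nu$ functions, each bounded by $3^\nu$ and of period at most $K^{3\nu}$ coprime to $D$. Their means on $J$ and in the model thus differ by $O(3^\nu K^{4\nu}/k)=o(1)$. In the model, the mean of $3^\nu\binom N\nu$ is at most $(\sum_{p\leq K}6/p)^\nu/\nu!=o(1)$. The lemma follows.
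\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit} assuming Proposition \ref{prop:rigid}]
We first claim that, for all but $o(k)$ indices,
\begin{align}\label{eq:decomp}
X_i=\log\frac{|di-b|}{L}+\sum_{p\leq K}Y_p(i).
\end{align}
Let $K<p\leq k$, so that $p\nmid d$. If $p\mid dn+b$, then $p\mid n+i$ if and only if $p\mid di-b$. So the two valuations at $p$ can differ only if $p^2$ divides one of these numbers, or if $p\nmid dn+b$ and $p$ divides one of them. By Proposition \ref{prop:rigid}, the number of indices for which this happens for some $p$ is
\[
\ll\frac LK+\pi(k)+\sum_{\substack{K<p\leq k\\p\nmid dn+b}}\frac Lp=o(k).
\]
If a prime $p>k$ divides $di-b$, then $di-b=mp$ with $1\leq|m|\leq K$ and $\gcd(m,d)=1$. By the Brun--Titchmarsh inequality, the number of such indices is
\[
\ll\frac{d}{\varphi(d)}\sum_{m\leq K}\frac{L}{m\log k}\ll\frac{k\log K\log\log k}{\log k}=o(k).
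\]
This proves the claim.

If $p\nmid d$, the measure-preserving map $x\mapsto b/d-n-x$ of $\mathbb{Z}_p$ interchanges $v_p(n+x)$ and $v_p(dx-b)$. Thus $Y_p^*$ is symmetric. If $p\mid d$, then $Y_p^*=v_p(n+x_p)\log p$, which is nonnegative and has mean $(\log p)/(p-1)$. In particular $\sum_pY_p^*\geq0$ with probability at least $1/2$.

Throughout either the first or the last third of $[1,L]$ we have $|di-b|\gg dL+|b|$. Apply Lemma \ref{lem:model} to that third. Tightness and \eqref{eq:decomp} then force $d+|b|/L\ll1$. We pass to a subsequence on which $d$ is constant and $b/(dL)\to\beta$.

By \eqref{eq:decomp} and Lemma \ref{lem:model}, the sum $\sum_pY_p^*$ is now tight. The sum $\sum_{p\mid2d}Y_p^*$ has uniformly exponential tails and mean $\sum_{p\mid d}(\log p)/(p-1)$. On a further subsequence the pair
\[
\Big(\sum_{p\leq K,\ p\nmid2d}Y_p^*,\ \sum_{p\mid2d}Y_p^*\Big)
\]
converges in law to a pair $(W,T)$ with the stated properties.

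Lemma \ref{lem:model} applies with $i/L$ restricted to any fixed interval, so $i/L$ is asymptotically independent of the corresponding sums of the $Y_p(i)$. Part (a) now follows from \eqref{eq:decomp}. If $d=1$ and $i-b$ is odd, then omitting the term $p=2$ from \eqref{eq:decomp} gives $\log(a_i'/L)$. Part (b) follows in the same way, with $D=2$.
\end{proof}

\section{The rigidity argument}\label{sec:rigid}

In this section we prove Proposition \ref{prop:rigid}. We assume throughout that $k\leq L\leq3k$ and that the $X_i$ are tight. Put
\[
M=(\log k)^{12/5},\qquad y=M^{2/5}=(\log k)^{0.96},\qquad H=(\log M)^{1/2}.
\]
Call an index $i$ \emph{good} if $k/H\leq a_i\leq Hk$. Since $H\to\infty$, all but $o(k)$ indices are good.

Call an integer \emph{rough} if it has no prime factor $\leq M$. Let $\mathcal{G}$ be the set of rough integers in $(k/M,k/M^{0.99}]$, and put
\[
\rho=\prod_{p\leq M}\Big(1-\frac1p\Big),\qquad\sigma=\frac{\rho\log M}{100}\asymp1.
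\]
The fundamental lemma and partial summation give $\sum_{g\in\mathcal{G}}1/g=(1+o(1))\sigma$. Let $\mu$ be the probability measure on $\mathcal{G}$ with $\mu(\{g\})$ proportional to $1/g$. The same calculation shows that, uniformly for rough $e\leq k/K^2$,
\begin{align}\label{eq:mu}
\mu\{g: e\mid g\}=\frac{1+o(1)}{e}.
\end{align}

For $g\in\mathcal{G}$, define $r_g\in[1,g]$ and $w_g$ by
\begin{align}\label{eq:w}
n+r_g=gw_g.
\end{align}
The indices $i\leq L$ with $g\mid n+i$ are $i=r_g+mg$ for $0\leq m<M_g$. Here $M_g=L/g+O(1)$, so $M^{0.99}-1\leq M_g\leq3M+1$. For these indices
\[
a_i=g\,s_k(w_g+m).
\]
We say $m$ is \emph{good for $g$} if the index $r_g+mg$ is good.

One index can belong to many $g$, so we must check that the few indices which are not good do not dominate these progressions.

\begin{lemma}\label{lem:regular}
There is an $\eta=o(1)$ such that, outside a set of $g$ of $\mu$-measure $o(1)$, all but at most $\eta M_g$ values of $m$ are good for $g$.
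\end{lemma}

\begin{proof}
The total number of pairs $(g,m)$ is $\sum_gM_g=(1+o(1))\sigma L$. For each integer $s\in(HM^{0.99},M/H)$, the fundamental lemma gives $(1+o(1))\rho L/s$ indices with $s_M(n+i)=s$. Summing over $s$ gives $(1+o(1))\sigma L$ indices, and all but $o(L)$ of them are good.

For such a good index, $g=a_i/s$ lies in $\mathcal{G}$, so the index arises from a good pair $(g,m)$. Hence only $o(L)$ pairs are not good. Since $M_g\asymp L\mu(\{g\})$, the lemma follows from Markov's inequality.
\end{proof}

Call $g$ \emph{regular} if it has the property in Lemma \ref{lem:regular}. Define
\[
\Sigma_g=\Big\{0\leq m<M_g: s_y(w_g+m)\geq\frac{k}{Hg}\Big\},
\]
and call $(M_g,\Sigma_g)$ the \emph{type} of $g$. The type is determined by $M_g$, by $\lceil k/(Hg)\rceil\leq M$, and by the residue of $w_g$ modulo the least power of $p$ exceeding $M$, for each $p\leq y$. The number of types is therefore
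\begin{align}\label{eq:types}
\ll M^{2+2\pi(y)}=\exp(O(y)).
\end{align}

Let $\mathcal{Q}$ be the set of primes in $(M^{0.45},M^{0.49}]$. Its weight tends to $\log(49/45)=0.085\ldots$. The next lemma says that the type of $g$ nearly determines $w_g$ modulo these primes.

\begin{lemma}\label{lem:classes}
For each type containing a regular integer there are sets $\Omega_q\subseteq\mathbb{Z}/q\mathbb{Z}$, for $q\in\mathcal{Q}$, such that
\[
\sum_{q\in\mathcal{Q}}\frac{|\Omega_q|}{q}\leq104,\qquad\text{and}\qquad\sum_{\substack{q\in\mathcal{Q}\\w_g\bmod q\,\in\,\Omega_q}}\frac1q\geq0.08
\]
for every regular $g$ of that type.
\end{lemma}

\begin{proof}
Let $g$ be regular, and write $\Sigma=\Sigma_g$. If $m$ is good for $g$, then
\begin{align}\label{eq:good}
\frac{k}{Hg}\leq s_k(w_g+m)\leq\frac{Hk}{g}.
\end{align}
If also $m\notin\Sigma$, then $w_g+m$ has a prime factor in $(y,Hk/g]$. The number of such $m$ is at most
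\[
M_g\sum_{y<p\leq HM}\frac1p+\pi(Hk/g)=\Big(\log\frac52+o(1)\Big)M_g,
\]
because $H=o(\log M)$. As $1-\log(5/2)>1/13$, we obtain $|\Sigma|\geq M_g/13$.

In the notation of \eqref{eq:LS}, put
\[
\Omega_q=\{w \bmod q: Z(q,w)\leq|\Sigma|/(2q)\}.
\]
This depends only on the type. Each $w\in\Omega_q$ contributes at least $|\Sigma|^2/(4q)$ to the left side of \eqref{eq:LS}. With $Q=M^{0.49}$ the right side is at most $2M_g|\Sigma|$. Hence $\sum_q|\Omega_q|/q\leq8M_g/|\Sigma|\leq104$.

Let $\omega(m)$ count the $q\in\mathcal{Q}$ which divide $w_g+m$. Expanding the square and using $|\mathcal{Q}|^2\leq M_g$ gives $\sum_{m<M_g}\omega(m)^2\ll M_g$. Every $q\in\mathcal{Q}$ exceeds both $y$ and $H^2$. Thus \eqref{eq:good} forces $\omega(m)=0$ for every good $m\in\Sigma$. By the Cauchy--Schwarz inequality,
\[
\sum_{q\in\mathcal{Q}}Z(q,w_g)=\sum_{m\in\Sigma}\omega(m)\ll\eta^{1/2}M_g.
\]
The primes $q$ with $w_g\bmod q\notin\Omega_q$ therefore have weight $O(\eta^{1/2})$, which gives the second assertion.
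\end{proof}

\begin{lemma}\label{lem:lines}
For large $k$, the points $(g,r_g)$ with $g$ regular lie on at most $K_0$ lines.
\end{lemma}

\begin{proof}
Let $\mathcal{U}$ be any nonempty set of regular integers of one type. Choose $g_1,g_2,g_3$ independently and uniformly from $\mathcal{U}$. Let $\Phi\leq 1$ be the weight of the set of $q\in\mathcal{Q}$ for which
\begin{align}\label{eq:agree}
w_{g_1}\equiv w_{g_2}\equiv w_{g_3}\pmod q.
\end{align}
Write $\alpha(q,w)$ for the proportion of $g\in\mathcal{U}$ with $w_g\equiv w\pmod q$. By H\"older's inequality and Lemma \ref{lem:classes},
\[
\mathbb{E}\Phi\geq\sum_{q\in\mathcal{Q}}\sum_{w\in\Omega_q}\frac{\alpha(q,w)^3}{q}\geq\frac{1}{104^2}\Big(\sum_{q\in\mathcal{Q}}\sum_{w\in\Omega_q}\frac{\alpha(q,w)}{q}\Big)^3\geq\frac{0.08^3}{104^2}.
\]
Call the last quantity $2\delta$. Then $\Phi\geq\delta$ with probability at least $\delta$.

When $\Phi\geq\delta$, the congruence \eqref{eq:agree} holds for at least $\delta M^{0.45}=\delta(\log k)^{1.08}$ primes. By \eqref{eq:w}, each of them divides
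\[
\det\begin{pmatrix}1&g_1&r_{g_1}\\1&g_2&r_{g_2}\\1&g_3&r_{g_3}\end{pmatrix}.
\]
This integer has absolute value at most $6k^2$, so it is zero.

Thus the three points are collinear with probability at least $\delta$. If $|\mathcal{U}|\geq2/\delta$, then $g_1=g_2$ with probability at most $\delta/2$, so some line contains at least $\delta|\mathcal{U}|/2$ of the points. For smaller $\mathcal{U}$ this conclusion is trivial. Removing such a line and repeating, we cover each type by $O(\log k)$ lines. The lemma now follows from \eqref{eq:types}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Discard those lines in Lemma \ref{lem:lines} which contain fewer than $k/K_0^2$ of the points. The integers $g$ which they carry have $\mu$-measure $O(M/K_0)=o(1)$.

Each remaining line contains at least $k/K_0^2$ lattice points of $[1,k]^2$, with distinct first coordinates. Its primitive direction $(u,v)$ may therefore be taken with $1\leq u\leq2K_0^2$ and $|v|\leq2K_0^2$. Its equation is $ur-vg=z$, where $z$ is an integer with $|z|\leq4K_0^2k$.

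Write the intercept $z/u$ as $b/d$ in lowest terms, with $d\geq 1$. Then $d<K$ and $dL+|b|\leq Kk$. If $(g,r_g)$ is on the line, then \eqref{eq:w} gives $g\mid un+z$. Hence every prime factor $p>K$ of $g$ divides $dn+b$.

Let $\mathcal{B}$ be the set of these intercepts, so $|\mathcal{B}|\leq K_0$. Say that a prime $p>K$ \emph{belongs} to $b/d\in\mathcal{B}$ if $p\mid dn+b$. Say that two distinct primes exceeding $K$ \emph{clash} if there is no intercept to which both belong. We have shown that the set $\mathcal{E}$ of $g\in\mathcal{G}$ divisible by two clashing primes has $\mu(\mathcal{E})=o(1)$.

Let $\mathcal{S},\mathcal{S}'$ be sets of primes exceeding $K$, each of weight at most $1$, with $pp'\leq k/K^2$ for all $p\in\mathcal{S}$ and $p'\in\mathcal{S}'$. We claim that, uniformly in these sets,
\begin{align}\label{eq:clash}
\sum_{\substack{p\in\mathcal{S},\ p'\in\mathcal{S}'\\p,\,p'\text{ clash}}}\frac{1}{pp'}=o(1).
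\end{align}
Let $\omega_{\mathcal{S}}(g)$ count the prime factors of $g$ in $\mathcal{S}$. At most five of them exceed $k^{1/5}$, and \eqref{eq:mu} applies to products of up to four of the others. Hence $\omega_{\mathcal{S}}$ has bounded fourth moment with respect to $\mu$, and so does $\omega_{\mathcal{S}'}$. By \eqref{eq:mu} and H\"older's inequality, the sum in \eqref{eq:clash} is
\[
\ll\int_{\mathcal{E}}\omega_{\mathcal{S}}\,\omega_{\mathcal{S}'}\,d\mu\ll\mu(\mathcal{E})^{1/2}.
\]
This proves the claim.

A prime belonging to two intercepts $b/d$ and $b'/d'$ divides the nonzero integer $bd'-b'd$, whose absolute value is at most $k^2$. There are $O(K_0^2\log k)$ such primes. They all exceed $K=K_0^3$, so their weight is $o(1)$. Thus the set $\mathcal{R}$ of primes in $(K,K^2]$ which belong to at most one intercept has weight $\log2+o(1)$.

Apply \eqref{eq:clash} with $\mathcal{S}=\mathcal{S}'=\mathcal{R}$. By averaging, some prime of $\mathcal{R}$ clashes only with a subset of $\mathcal{R}$ of weight $o(1)$. This prime belongs to exactly one intercept $b/d$, and the set $\mathcal{P}$ of primes in $\mathcal{R}$ belonging to $b/d$ has weight $\log2+o(1)$.

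Every prime in $(K,k/K^4]$ which does not belong to $b/d$ clashes with every prime of $\mathcal{P}$. If these primes had weight bounded away from zero along a subsequence, we could choose a subset $\mathcal{S}'$ of them with weight at most $1$ and still bounded away from zero. This would contradict \eqref{eq:clash} with $\mathcal{S}=\mathcal{P}$. Their weight is therefore $o(1)$. Finally, the primes in $(k/K^4,k]$ have weight $o(1)$, and the proposition follows.
\end{proof}

\end{document}
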